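\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{MainTheorems}{Theorem}
\renewcommand{\theMainTheorems}{\Alph{MainTheorems}}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\eps}{\varepsilon}
\newcommand{\Mack}[1]{#1\text{-}\mathrm{Mackey}}
\DeclareMathOperator{\Sub}{Sub}
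\DeclareMathOperator{\Orb}{Orb}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\PreSh}{PreSh}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\gldim}{gl.dim}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\cl}{cl}

\title[Global dimension of incomplete Mackey functors]{Global dimension of the category of rational incomplete Mackey functors for an arbitrary finite group and transfer system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the global dimension of the category of rational incomplete Mackey functors for every finite group and every transfer system. Barnes, Bohmann, Hill and K\k{e}dziorek found it for abelian groups and disk-like transfer systems. We show that in general it is the global dimension of the incidence algebra of an explicit partial order on the set of subgroups, and so is given by the cohomology of intervals. For solvable groups and disk-like transfer systems this becomes a count of complemented chief factors. We then settle the three conjectures of those authors. Global dimension is monotone in the transfer system, it cannot be computed from the poset of conjugacy classes of subgroups by means of its incidence algebra, and the Frattini conjecture fails for a solvable group of order \(2904\).
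\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection*{Background}
The global dimension of an abelian category is the highest degree in which its \(\Ext\) groups can be non-zero. For rational Mackey functors over a finite group \(G\) it is zero, because Greenlees and May \cite{GM} and Th\'evenaz and Webb \cite{TW} identify that category with a product of categories of representations of Weyl groups. Higher \(\Ext\) groups appear once some transfer maps are withheld. The transfers that remain form a transfer system \(\cO\), and the resulting objects are the \(\cO\)-Mackey functors of Blumberg and Hill \cite{BH}. They are the natural home for the homotopy groups of incomplete \(G\)-spectra.

Barnes, Hill and K\k{e}dziorek \cite{BHK} split the category of rational \(\cO\)-Mackey functors into pieces indexed by inseparability classes of subgroups. When \(\cO\) is disk-like, meaning generated by transfers with target \(G\), each piece is a category of coefficient systems. Building on this, Barnes, Bohmann, Hill and K\k{e}dziorek \cite[Theorem 6.12]{BBHK} computed the global dimension for \(G\) abelian and \(\cO\) disk-like. It is the largest number of prime-power cyclic factors in a quotient \(H/K\) of inseparable subgroups. For other groups and disk-like \(\cO\) they give an upper bound, and they close with three conjectures. For coefficient systems over an arbitrary finite group, it is known that the global dimension is at most one exactly when \(G\) is trivial or cyclic of prime-power order; see Golub \cite{Golub}, who uses a criterion of Li \cite{Li}.

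In this paper we remove the hypotheses on both \(G\) and \(\cO\).

\subsection*{Main results}
For subgroups \(K\le H\), write \(K\preceq H\) if no proper subgroup of \(H\) both contains \(K\) and transfers to \(H\). This is a partial order on the subgroups of \(G\). Its open intervals are the sets
\[
(K,H)_\cO=\{L\mid K<L<H,\ K\preceq L\},
\]
ordered by inclusion. We work over a field \(k\), the main case being \(k=\Q\), and use the convention \(\widetilde H^{-1}(\emptyset;k)=k\).

\begin{MainTheorems}[Theorem \ref{thm:main} and Proposition \ref{prop:modular}]\label{A}
Let \(G\) be a finite group and \(\cO\) a transfer system for \(G\). If \(|G|\) is invertible in \(k\), then \(\Mack{\cO}^G_k\) has the same global dimension as the incidence algebra of \((\Sub_G,\preceq)\). This is zero if \(\cO\) is complete, and otherwise
\[
\gldim(\Mack{\cO}^G_k)=\max\bigl\{n\bigm| \widetilde H^{n-2}\bigl((K,H)_\cO;k\bigr)\neq0\text{ for some }K\prec H\bigr\}.
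\]
If \(|G|\) is not invertible in \(k\), the global dimension is infinite.
\end{MainTheorems}

The proof has two steps. The first eliminates the transfers, for every \(\cO\). Let \(\Orb_G^\cO\) be the subcategory of the orbit category generated by the isomorphisms and the projections \(G/K\to G/H\) with \(K\preceq H\).

\begin{MainTheorems}[Theorem \ref{thm:model}]\label{B}
If \(|G|\) is invertible in \(k\), then \(\Mack{\cO}^G_k\) is equivalent to the category of presheaves of \(k\)-vector spaces on \(\Orb_G^\cO\).
\end{MainTheorems}

The second step eliminates the conjugation maps. We show that forgetting them preserves minimal projective resolutions. This takes the place of the adjunctions in \cite{BBHK}, which are not exact for non-abelian groups. The link with incidence algebras, and the use of the results of Igusa and Zacharia \cite{IZ}, come from \cite{BBHK}.

For solvable groups and disk-like transfer systems the answer has a closed form. Given \(K\le H\), let \(c(K,H)\) be the number of factors in a chief series of \(H\) that have a complement containing \(K\). If \(H\) is abelian, this is the number of prime-power cyclic factors of \(H/K\).

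\begin{MainTheorems}[Theorem \ref{thm:solvable}]\label{C}
If \(G\) is solvable and \(\cO\) is disk-like, then \(\gldim(\Mack{\cO}^G_\Q)\) is the maximum of \(c(K,H)\) over all inseparable pairs \(K\le H\).
\end{MainTheorems}

Without the disk-like hypothesis the cohomology in Theorem \ref{A} is unavoidable, even for cyclic groups: Theorem \ref{thm:universal} shows that the problem then includes finding the global dimension of the incidence algebra of an arbitrary finite lattice. For non-solvable groups we do not give a closed form beyond Theorem \ref{A}.

The last two results settle the conjectures of \cite{BBHK}. The first proves their Conjecture 8.1.

\begin{MainTheorems}[Theorem \ref{thm:monotone}]\label{D}
For any transfer systems \(\cO_1\le\cO_2\) for a finite group \(G\),
\[
\gldim(\Mack{\cO_2}^G_\Q)\le\gldim(\Mack{\cO_1}^G_\Q).
\]
The value zero is taken only by the complete transfer system.
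\end{MainTheorems}

The second proves their Conjecture 8.2 and disproves their Conjecture 8.3, the Frattini conjecture. Here \(IA\) denotes the rational incidence algebra, \(S_H\) its simple module at \(H\), and \(\Phi H\) the Frattini subgroup.

\begin{MainTheorems}[Theorems \ref{thm:classes} and \ref{thm:frattini}]\label{E}
\leavevmode
\begin{enumerate}
\item For \(G=\F_8\rtimes\F_8^\times\), rational coefficient systems have global dimension \(3\), while \(IA(\Sub_G/G)\) has global dimension \(2\).
\item There is a solvable group \(\Gamma\) of order \(2904\) such that, for \(G=\Gamma^m\) and any \(m\ge1\), the algebra \(IA(\Sub_G)\) has global dimension at least \(4m\), while \(\Ext^n(S_H,S_{\Phi H})=0\) for all \(H\le G\) and all \(n>3m\).
\end{enumerate}
\end{MainTheorems}

For solvable groups, the Frattini conjecture becomes true when Frattini subgroups are replaced by prefrattini subgroups; see Corollary \ref{cor:prefrattini}.

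\subsection*{Structure of the paper}
Section \ref{sec:def} introduces the order \(\preceq\), and Section \ref{sec:model} proves Theorem \ref{B}. After collecting facts on incidence algebras in Section \ref{sec:incidence}, we prove Theorem \ref{A} in Section \ref{sec:main}. Sections \ref{sec:solvable}, \ref{sec:monotone} and \ref{sec:conj} contain the proofs of Theorems \ref{C}, \ref{D} and \ref{E}. Section \ref{sec:examples} gives examples.

\section{Definitions and an order on subgroups}\label{sec:def}

Let \(G\) be a finite group, with trivial subgroup \(e\) and subgroup lattice \(\Sub_G\). Except in Proposition \ref{prop:modular}, \(k\) is a field in which \(|G|\) is invertible. We write \(\PreSh_k(\mathcal C)\) for the category of contravariant functors from \(\mathcal C\) to \(k\)-vector spaces.

\begin{definition}
A \emph{transfer system} \(\cO\) is a conjugation-invariant partial order \(\to\) on the subgroups of \(G\), contained in the inclusion order, such that \(K\to H\) and \(L\le H\) imply \(K\cap L\to L\). A map \(u\) of finite \(G\)-sets is \emph{admissible} if \(\Stab(x)\to\Stab(u(x))\) for all \(x\).
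\end{definition}

Admissible maps are closed under composition and pullback. Let \(\cA\) be the \(k\)-linear category whose objects are the finite \(G\)-sets, and in which \(\cA(Y,X)\) has as a basis the isomorphism classes of spans
\[
Y\xleftarrow{\ f\ }Z\xrightarrow{\ u\ }X
\]
with \(Z\) an orbit and \(u\) admissible. A span with arbitrary \(Z\) stands for the sum over the orbits of \(Z\), and composition is by pullback. The span above is the composite \(T_uR_f\) of a restriction and a transfer.

\begin{definition}[\cite{BH}]
The category \(\Mack{\cO}^G_k\) of \emph{\(\cO\)-Mackey functors over \(k\)} is the category of \(k\)-linear functors from \(\cA\) to \(k\)-vector spaces.
\end{definition}

The complete transfer system contains every inclusion and gives ordinary Mackey functors. The trivial one contains only identities and gives \emph{coefficient systems}, that is, presheaves on the orbit category \(\Orb_G\).

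\begin{definition}
A subgroup \(K\le H\) is \emph{dense} in \(H\), written \(K\preceq H\), if \(K\le L\to H\) implies \(L=H\). For any \(K\le H\), let \(\cl_H(K)\) be the intersection of all \(L\) with \(K\le L\to H\).
\end{definition}

If \(L\to H\) and \(L'\to H\), then \(L\cap L'\to L'\to H\). Thus \(\cl_H(K)\to H\), and \(K\preceq H\) if and only if \(\cl_H(K)=H\). The dense inclusions form the left class of the weak factorisation system that Franchere, Ormsby, Osorno, Qin and Waugh \cite{FOOQW} attach to \(\cO\). We need the following standard properties.

\begin{lemma}\label{lem:dense}
\leavevmode
\begin{enumerate}
\item If \(K\preceq H\le J\) and \(K\le L\to J\), then \(H\le L\).
\item The relation \(\preceq\) is a conjugation-invariant partial order.
\item If \(K\preceq H\) and \(K\le L\le H\), then \(L\preceq H\).
\item If \(K\preceq H_1\) and \(K\preceq H_2\), then \(K\preceq\langle H_1,H_2\rangle\).
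\item If \(K\le H\), then \(K\preceq\cl_H(K)\).
\end{enumerate}
\end{lemma}
\begin{proof}
In (1) we have \(K\le L\cap H\to H\), so \(L\cap H=H\). In (2) only transitivity needs proof. If \(K\preceq H\preceq J\) and \(K\le L\to J\), then \(H\le L\) by (1), and so \(L=J\). Part (3) is immediate from the definition, and (4) follows from (1) with \(J=\langle H_1,H_2\rangle\). In (5), if \(K\le L\to\cl_H(K)\), then \(L\to H\), so \(L=\cl_H(K)\).
\end{proof}

\begin{definition}
Let \(\cD_\cO\) be the set of subgroups of \(G\), ordered by \(\preceq\). A map of orbits \(f\colon X\to Y\) is \emph{dense} if \(\Stab(x)\preceq\Stab(f(x))\) for one, and hence every, \(x\in X\). The orbits \(G/H\) and the dense maps form a subcategory \(\Orb_G^\cO\) of \(\Orb_G\), which contains all isomorphisms.
\end{definition}

By Lemma \ref{lem:dense}(3), the closed interval of \(\cD_\cO\) between \(K\preceq H\) is
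\[
[K,H]_\cO=\{L\mid K\preceq L\le H\},
\]
and its order is inclusion. Intervals written without a subscript are taken in \(\Sub_G\).

Following \cite{BHK,BBHK}, we call \(\cO\) \emph{disk-like} if it is generated by transfers with target \(G\). Subgroups \(K\) and \(H\) are \emph{inseparable} if \(|(G/J)^K|=|(G/J)^H|\) for every \(J\to G\). When \(K\le H\), this says that every \(J\to G\) containing \(K\) also contains \(H\).

\begin{lemma}\label{lem:disk}
Let \(\cO\) be disk-like and \(K\le H\). Then \(K\preceq H\) if and only if \(K\) and \(H\) are inseparable. In that case \([K,H]_\cO=[K,H]\).
\end{lemma}
\begin{proof}
Dense pairs are inseparable by Lemma \ref{lem:dense}(1). Since the subgroups \(J\to G\) are closed under intersection and conjugation, the pairs \(L\cap J\le L\), with \(L\le G\) and \(J\to G\), form a transfer system. It lies in \(\cO\) and contains the generators, so it equals \(\cO\). Now let \(K\le H\) be inseparable and \(K\le L\to H\). Then \(L=H\cap J\) for some \(J\to G\). This \(J\) contains \(K\), hence \(H\), and so \(L=H\). Finally, any subgroup between \(K\) and \(H\) is inseparable from \(K\).
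\end{proof}

\section{A model without transfers}\label{sec:model}

The splitting in \cite{BHK} uses idempotents of the incomplete Burnside ring of \(G\), which act on a whole Mackey functor at once. We instead take one idempotent from the Burnside ring of each subgroup, and apply Morita theory. The outcome is similar in spirit to the description of rational global functors in \cite[Section 4.5]{Schwede} and to the equivalences of Dold--Kan type in \cite{LS}.

For an orbit \(X\), let \(A(X)\) be the free \(\mathbb Z[1/|G|]\)-module on the isomorphism classes of admissible maps \(u\colon Z\to X\) with \(Z\) an orbit. It is a ring under fibre product, and \(u\mapsto T_uR_u\) defines a ring map \(A(X)\to\cA(X,X)\), which we omit from the notation. A map of orbits \(f\colon X\to Y\) induces \(f^*\colon A(Y)\to A(X)\) by pullback. Composing spans gives, for \(a\in A(Y)\),
\begin{equation}\label{eq:frob}
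R_f\,a=f^*(a)\,R_f,\qquad\text{and}\qquad a\,T_f=T_f\,f^*(a)\ \text{ if \(f\) is admissible}.
\end{equation}

For \(x\in X\) and \(J\le\Stab(x)\), the \emph{mark} \(\varphi_{J,x}(u)=|u^{-1}(x)^J|\) defines a ring map out of \(A(X)\), and \(\varphi_{J,x}f^*=\varphi_{J,f(x)}\). The marks determine an element of \(A(X)\), since \(A(G/H)\) is a subring of the Burnside ring of \(H\) with \(|G|\) inverted.

Let \(\mu\) be the M\"obius function of the poset \(\{L\mid L\to H\}\), ordered by inclusion, and set
\begin{equation}\label{eq:idem}
\eps_{G/H}=\frac1{|H|}\sum_{L\to H}|L|\,\mu(L,H)\,[G/L\to G/H]\ \in A(G/H).
\end{equation}
This is one of the idempotents of \cite{BHK} for the group \(H\). The term with \(L=H\) is the identity.

\begin{lemma}\label{lem:idem}
Each \(\eps_X\) is idempotent. For a map of orbits \(f\colon X\to Y\), the following hold in \(\cA\).
\begin{enumerate}
\item If \(f\) is dense, then \(\eps_XR_f\eps_Y=\eps_XR_f\).
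\item If \(f\) is not dense, then \(R_f\eps_Y=0\).
\item If \(f\) is admissible and not invertible, then \(\eps_YT_f=0\).
\end{enumerate}
\end{lemma}
\begin{proof}
For \(J\le H\) we have \(|L|\cdot|(H/L)^J|=|\{g\in H\mid g^{-1}Jg\le L\}|\). Therefore
\[
\varphi_{J,eH}(\eps_{G/H})=\frac1{|H|}\sum_{g\in H}\ \sum_{\cl_H(g^{-1}Jg)\le L\to H}\mu(L,H).
\]
The inner sum is \(1\) if \(J\preceq H\) and \(0\) otherwise. By equivariance, \(\varphi_{J,x}(\eps_X)\) is \(1\) if \(J\preceq\Stab(x)\) and \(0\) otherwise. In particular \(\eps_X\) is idempotent.

It follows that \(\varphi_{J,x}(f^*\eps_Y)\) is \(1\) if \(J\preceq\Stab(f(x))\) and \(0\) otherwise. If \(f\) is dense, transitivity of \(\preceq\) gives \(\eps_X\cdot f^*\eps_Y=\eps_X\). If \(f\) is not dense, Lemma \ref{lem:dense}(3) gives \(f^*\eps_Y=0\). An admissible map of orbits that is not invertible is not dense. The three claims now follow from \eqref{eq:frob}.
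\end{proof}

\begin{theorem}\label{thm:model}
For every transfer system \(\cO\) there is an equivalence
\[
\Mack{\cO}^G_k\simeq\PreSh_k(\Orb_G^\cO).
\]
It sends \(M\) to the presheaf \(X\mapsto\eps_XM(X)\), on which a dense map \(f\colon X\to Y\) acts by \(\eps_XR_f\).
\end{theorem}
\begin{proof}
Let \(B=\bigoplus_{X,Y}\cA(Y,X)\), where \(X\) and \(Y\) run over the orbits \(G/H\). The \(\cO\)-Mackey functors are the left modules over this finite-dimensional algebra. Put \(\eps=\sum_X\eps_X\).

By \eqref{eq:idem}, the difference \(\mathrm{id}_{G/H}-\eps_{G/H}\) is a linear combination of morphisms that factor through orbits \(G/L\) with \(L<H\). Induction on \(|H|\) shows that every \(\mathrm{id}_{G/H}\) lies in \(B\eps B\). Hence \(B\eps B=B\), and \(M\mapsto\eps M\) is an equivalence from \(B\)-modules to \(\eps B\eps\)-modules.

The space \(\eps_X\cA(Y,X)\eps_Y\) is spanned by the elements \(\eps_XT_uR_f\eps_Y\). By Lemma \ref{lem:idem}(3), such an element vanishes unless \(u\) is invertible, in which case we may take \(u\) to be the identity. By parts (1) and (2) of that lemma, the space is then spanned by the elements \(\eps_XR_f\) with \(f\colon X\to Y\) dense.

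These elements are linearly independent. Indeed, the \(R_f\) are distinct basis elements of \(\cA(Y,X)\), and by \eqref{eq:idem} the difference \(\eps_XR_f-R_f\) involves only spans whose right leg is not invertible. Finally, for dense maps \(f\colon X\to Y\) and \(f'\colon Y\to Z\), Lemma \ref{lem:idem}(1) gives
\[
(\eps_XR_f)(\eps_YR_{f'})=\eps_XR_fR_{f'}=\eps_XR_{f'f}.
\]
So \(\eps B\eps\) is the category algebra of \((\Orb_G^\cO)^{\mathrm{op}}\).
\end{proof}

When \(\cO\) is complete, the dense maps are the isomorphisms and we recover the splitting of \cite{GM,TW}. When \(\cO\) is disk-like, Lemma \ref{lem:disk} shows that \(\Orb_G^\cO\) is the disjoint union of its full subcategories on the inseparability classes, in agreement with \cite[Theorem D]{BHK}.

\section{Incidence algebras}\label{sec:incidence}

For a finite poset \(\cP\), the category \(\PreSh_k(\cP)\) is the category of modules over the incidence algebra \(IA(\cP)\). We write \(d(\cP)\) for its global dimension. The simple objects are the presheaves \(S_x\), with value \(k\) at \(x\) and zero elsewhere. The cohomology of a poset means that of its order complex.

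\begin{theorem}[{\cite[Proposition 1.1 and Theorem 1.2]{IZ}}]\label{thm:IZ}
If \(x<y\), then
\[
\Ext^n(S_y,S_x)\cong\widetilde H^{n-2}((x,y);k),
\]
where \((x,y)\) is the open interval. The graded group \(\Ext^*(S_x,S_x)\) is \(k\) in degree zero, and \(\Ext^*(S_y,S_x)=0\) if \(x\not\le y\).
\end{theorem}

\begin{definition}
Let \(h_\cP(x,y)\) be the largest \(n\) with \(\Ext^n(S_y,S_x)\ne0\), or \(-\infty\) if there is none.
\end{definition}

As for any finite-dimensional algebra, projective dimension is detected by \(\Ext\) into simple modules, and global dimension by the simple modules. So
\[
\pd S_y=\max_{x\le y}h_\cP(x,y),\qquad d(\cP)=\max_{x\le y}h_\cP(x,y).
\]
By Theorem \ref{thm:IZ}, the number \(h_\cP(x,y)\) depends only on the interval \([x,y]\). Hence \(d(\cP)\) is the maximum of \(d([x,y])\) over all closed intervals, and \(d(\cP)=d(\cP^{\mathrm{op}})\).

A special case of the next lemma is used in the proof of \cite[Lemma 6.4]{BBHK}.

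\begin{lemma}\label{lem:retract}
Let \(\cQ\) be a full subposet of \(\cP\). Suppose that for every \(p\in\cP\) there is a greatest element of \(\cQ\) below \(p\), or that for every \(p\in\cP\) there is a least element of \(\cQ\) above \(p\). Then \(d(\cQ)\le d(\cP)\).
\end{lemma}
\begin{proof}
Passing to opposite posets if necessary, assume the first condition. Let \(i\colon\cQ\to\cP\) be the inclusion and \(r(p)\) the greatest element of \(\cQ\) below \(p\). Then \(r\) is order-preserving and \(ri=\mathrm{id}\). The restriction functor \(i^*\) is exact and takes the representable presheaf at \(p\) to the representable presheaf at \(r(p)\). It therefore preserves projective resolutions. For a presheaf \(N\) on \(\cQ\) we have \(N=i^*r^*N\), so \(\pd N\le\pd r^*N\le d(\cP)\).
\end{proof}

\section{Global dimension for arbitrary \texorpdfstring{\(G\)}{G} and \texorpdfstring{\(\cO\)}{O}}\label{sec:main}

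Let \(\mathcal C\) be either \(\Orb_G^\cO\) or \(\cD_\cO\). Every endomorphism in \(\mathcal C\) is invertible, so the non-invertible maps span a nilpotent ideal of the category algebra. The quotient is the algebra of a finite groupoid, and is semisimple by Maschke's theorem. The ideal is therefore the Jacobson radical, and the radical of a presheaf \(N\) is given by
\begin{equation}\label{eq:rad}
(\rad N)(x)=\sum_{f\colon x\to y\text{ not invertible}}\operatorname{im}N(f).
\end{equation}
In particular, the simple presheaves on \(\Orb_G^\cO\) are the \(S_{H,V}\), for \(V\) a simple module over the group algebra of \(N_G(H)/H\). The presheaf \(S_{H,V}\) has value \(V\) at \(G/H\) and vanishes at orbits not isomorphic to \(G/H\).

There is a functor \(\cD_\cO\to\Orb_G^\cO\) sending \(K\preceq H\) to the canonical projection \(G/K\to G/H\). Restricting along it gives
\[
U\colon\PreSh_k(\Orb_G^\cO)\longrightarrow\PreSh_k(\cD_\cO).
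\]

\begin{proposition}\label{prop:forget}
For every finite-dimensional presheaf \(N\) on \(\Orb_G^\cO\), we have \(\pd N=\pd UN\).
\end{proposition}
\begin{proof}
The functor \(U\) is exact and takes non-zero objects to non-zero objects. Evaluation at the identity coset identifies the dense maps \(G/K\to G/H\) with the points \(y\in G/H\) such that \(K\preceq\Stab(y)\). This is compatible with the canonical projections, so
\[
U\bigl(k[\Orb_G^\cO(-,G/H)]\bigr)\cong\bigoplus_{y\in G/H}k[\cD_\cO(-,\Stab(y))].
\]
Hence \(U\) preserves projectives.

A non-invertible dense map out of \(G/K\) is a canonical projection \(G/K\to G/L\), with \(K\prec L\), followed by an isomorphism. By \eqref{eq:rad}, it follows that \(U\) commutes with taking radicals.

A resolution \(P_\bullet\) by finite-dimensional projectives is minimal if and only if each differential \(P_{n+1}\to P_n\) lands in \(\rad P_n\). Thus \(U\) takes a minimal projective resolution of \(N\) to a minimal projective resolution of \(UN\). The two have the same length, and the length of a minimal resolution is the projective dimension.
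\end{proof}

\begin{theorem}\label{thm:main}
For every finite group \(G\) and every transfer system \(\cO\),
\[
\gldim(\Mack{\cO}^G_k)=d(\cD_\cO).
\]
This number is zero if \(\cO\) is complete. Otherwise it is positive, and equals the largest \(n\) such that \(\widetilde H^{n-2}((K,H)_\cO;k)\ne0\) for some \(K\prec H\).
\end{theorem}
\begin{proof}
By Theorem \ref{thm:model}, the global dimension is the maximum of the numbers \(\pd S_{H,V}\). The presheaf \(US_{H,V}\) is the direct sum of \(\dim V\) copies of \(S_{H'}\) for each conjugate \(H'\) of \(H\). Since conjugation acts on \(\cD_\cO\) by automorphisms, Proposition \ref{prop:forget} gives \(\pd S_{H,V}=\pd S_H\). Taking the maximum over \(H\) proves the equality.

If \(\cO\) is complete, then \(\preceq\) is equality and \(d(\cD_\cO)=0\). Otherwise there is an inclusion \(K\le H\) that is not in \(\cO\). Then \(K\ne\cl_H(K)\), so \(K\prec\cl_H(K)\) by Lemma \ref{lem:dense}(5). Hence \(\cD_\cO\) has an empty open interval, which contributes a non-zero \(\Ext^1\). The formula now follows from Theorem \ref{thm:IZ}.
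\end{proof}

For the trivial transfer system, \(\cD_\cO=\Sub_G\). So the equality proved for abelian groups in \cite{BBHK} holds in general.

\begin{corollary}\label{cor:coeff}
For every finite group \(G\), the global dimension of coefficient systems over \(k\) is \(d(\Sub_G)\).
\end{corollary}

It remains to treat the fields that we have excluded so far.

\begin{proposition}\label{prop:modular}
If the characteristic \(p\) of \(k\) divides \(|G|\), then \(\Mack{\cO}^G_k\) has infinite global dimension for every \(\cO\).
\end{proposition}
\begin{proof}
Let \(C=\langle g\rangle\) be a subgroup of order \(p\). For an \(\cO\)-Mackey functor \(M\), let \(R\colon M(G/C)\to M(G/e)\) be the restriction. It is a map of \(kC\)-modules, with trivial action on the source. If \(e\to C\), let \(T\) be the corresponding transfer. We define what it means for \(M\) to be \emph{good} in two cases.

If \(e\not\to C\), call \(M\) good when \(R\) induces an isomorphism on the Tate cohomology of \(C\). If \(e\to C\), call \(M\) good when the \(4\)-periodic sequence
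\[
\cdots\to M(G/C)\xrightarrow{R}M(G/e)\xrightarrow{1-g}M(G/e)\xrightarrow{T}M(G/C)\xrightarrow{TR}M(G/C)\xrightarrow{R}\cdots
\]
is exact. This sequence is a complex because \(gR=R\), \(Tg=T\), \(RT=\sum_ig^i\) and \(p=0\).

Consider \(P=\cA(G/H,-)\). We have \(P(G/e)=k[G/H]\). The space \(P(G/C)\) has one basis element for each \(C\)-fixed point of \(G/H\) and, if \(e\to C\), a further one for each \(C\)-orbit. If \(e\not\to C\), then \(R\) is injective with free cokernel, so \(P\) is good. If \(e\to C\), the complex is a direct sum over the \(C\)-orbits in \(G/H\). A free orbit contributes
\[
k\xrightarrow{\sum g^i}kC\xrightarrow{1-g}kC\xrightarrow{\mathrm{aug}}k\xrightarrow{0}k,
\]
and a fixed point contributes
\[
k^2\xrightarrow{(a,b)\mapsto a}k\xrightarrow{0}k\xrightarrow{a\mapsto(0,a)}k^2\xrightarrow{(a,b)\mapsto(0,a)}k^2.
\]
Both are exact when continued periodically, so \(P\) is good in this case too.

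Goodness passes to direct sums and summands, and holds for the third term of a short exact sequence when it holds for two. Hence every \(M\) of finite projective dimension is good. Now take the constant Mackey functor at \(k\), whose transfers multiply by the index. It has a subfunctor \(M\) with \(M(G/H)=k\) if \(p\nmid|H|\), and \(M(G/H)=0\) otherwise. As \(M(G/C)=0\) and \(M(G/e)\) is the trivial module \(k\), this \(M\) is not good.
\end{proof}

\section{Global dimension for \texorpdfstring{\(G\)}{G} solvable and disk-like \texorpdfstring{\(\cO\)}{O}}\label{sec:solvable}

We write \(h(K,H)\) for \(h_{\Sub_G}(K,H)\), which depends only on the lattice \([K,H]\). To compute it we use the following result of Bj\"orner and Walker. In it an empty wedge is a point, and \(\Sigma\emptyset=S^0\).

\begin{theorem}[{\cite[Theorem 4.2]{BW}}]\label{thm:BW}
Let \(x\ne\hat0,\hat1\) be an element of a finite lattice, and suppose that the lattice complements of \(x\) form an antichain. Then
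\[
(\hat0,\hat1)\simeq\bigvee_y\Sigma\bigl((\hat0,y)*(y,\hat1)\bigr),
\]
where \(y\) runs over the complements of \(x\).
\end{theorem}

Let \(H\) be solvable, and fix a chief series \(e=N_0<N_1<\dots<N_r=H\). A \emph{complement} of the factor \(N_i/N_{i-1}\) is a subgroup \(M\) with \(MN_i=H\) and \(M\cap N_i=N_{i-1}\). Since the factor is an abelian minimal normal subgroup of \(H/N_{i-1}\), any proper subgroup \(M\ge N_{i-1}\) with \(MN_i=H\) is a complement, and every complement is maximal in \(H\).

\begin{definition}
For \(K\le H\), a factor is \emph{\(K\)-complemented} if it has a complement containing \(K\). Let \(c(K,H)\) be the number of \(K\)-complemented factors, and put \(c(H)=c(e,H)\). Choose one complement containing \(K\) for each \(K\)-complemented factor. Their intersection in \(H\) is called a \emph{\(K\)-prefrattini subgroup} of \(H\).
\end{definition}

For \(K=e\) these are the prefrattini subgroups of Gasch\"utz \cite{Gaschutz}, and the relative version is due to Kurzweil \cite{Kurzweil}. The homotopy types of intervals in solvable groups go back to Kratzer and Th\'evenaz \cite{KT}. We prove the form of these results that we need.

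\begin{proposition}\label{prop:chief}
Let \(H\) be solvable and \(K\le H\).
\begin{enumerate}
\item If every factor with \(N_i\not\le KN_{i-1}\) is \(K\)-complemented, then \(h(K,H)=c(K,H)\). Otherwise \(h(K,H)=-\infty\).
\item If \(W\) is a \(K\)-prefrattini subgroup of \(H\), then \(h(W,H)=c(K,H)\).
\item We have \(c(K,H)=\max_{K\le L\le H}h(L,H)\). In particular, \(c(K,H)\) does not depend on the chief series.
\end{enumerate}
\end{proposition}
\begin{proof}
We use induction on \(r\), the case \(r=0\) being clear. Put \(N=N_1\), and use bars for images in \(H/N\). We claim that, for any \(L\le H\),
\begin{equation}\label{eq:rec}
h(L,H)=\begin{cases}
h(\bar L,\bar H)&\text{if }N\le L,\\
h(\bar L,\bar H)+1&\text{if \(N\) is \(L\)-complemented},\\
-\infty&\text{otherwise}.
\end{cases}
\end{equation}
If \(N\le L\), then \([L,H]\cong[\bar L,\bar H]\). So suppose that \(N\not\le L\). If \(LN=H\), then \(L\) is a complement of \(N\) and is maximal. In this case \(h(L,H)=1\) and \(h(\bar L,\bar H)=0\), as required.

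In the remaining case, \(L<LN<H\). A lattice complement \(C\) of \(LN\) in \([L,H]\) is proper and satisfies \(CN=H\), so it is a complement of \(N\). Conversely, a complement \(C\ge L\) of \(N\) satisfies \(C\cap LN=L(C\cap N)=L\), so it is a lattice complement of \(LN\). These subgroups \(C\) are maximal, so they form an antichain and each \((C,H)\) is empty. Moreover \([L,C]\cong[\bar L,\bar H]\). By Theorem \ref{thm:BW}, the interval \((L,H)\) is homotopy equivalent to a wedge of copies of \(\Sigma(\bar L,\bar H)\), one for each \(C\). This proves \eqref{eq:rec}.

For \(i\ge2\), the conditions that \(N_i/N_{i-1}\) be \(K\)-complemented and that \(N_i\le KN_{i-1}\) are unchanged on passing to \(\bar H\). So (1) follows from \eqref{eq:rec} by induction.

For (2), let \(W'\) be the intersection of the complements chosen for the factors with \(i\ge2\). Then \(N\le W'\), and \(h(\bar W',\bar H)=c(\bar K,\bar H)\) by induction. If \(N\) is not \(K\)-complemented, then \(W=W'\) and the first case of \eqref{eq:rec} applies. Otherwise \(W=M\cap W'\) for a complement \(M\) of \(N\). Then \(WN=MN\cap W'=W'\) by Dedekind's law, and the second case of \eqref{eq:rec} gives \(h(W,H)=c(\bar K,\bar H)+1=c(K,H)\).

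For (3), part (1) gives \(h(L,H)\le c(L,H)\le c(K,H)\) whenever \(K\le L\le H\). By (2), equality holds for \(L=W\).
\end{proof}

\begin{theorem}\label{thm:solvable}
Let \(G\) be solvable and \(\cO\) disk-like. Then
\[
\gldim(\Mack{\cO}^G_k)=\max\{c(K,H)\mid K\le H\text{ are inseparable}\}.
\]
In particular, coefficient systems have global dimension \(d(\Sub_G)=\max_{H\le G}c(H)\).
\end{theorem}
\begin{proof}
By Theorem \ref{thm:main} and Lemma \ref{lem:disk}, the global dimension is the maximum of \(h(K,H)\) over inseparable pairs \(K\le H\). For such a pair, every \(L\in[K,H]\) is inseparable from \(H\). Proposition \ref{prop:chief}(3) therefore lets us replace \(h\) by \(c\). For the trivial transfer system all pairs are inseparable, and \(c(K,H)\le c(H)\).
\end{proof}

\begin{remark}
Suppose that \(H\) is abelian, and take a chief series through \(K\) and the preimage \(F\) of \(\Phi(H/K)\). The \(K\)-complemented factors are those above \(F\), so \(c(K,H)\) is the number of prime-power cyclic factors of \(H/K\). Thus Theorem \ref{thm:solvable} contains \cite[Theorem 6.12]{BBHK}.
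\end{remark}

\begin{remark}
Lucchini \cite{Lucchini} shows that, for solvable \(H\), the number \(c(H)\) is the largest size of an irredundant generating set of \(H\). So for solvable \(G\), the global dimension of rational coefficient systems is the largest size of a subset of \(G\) in which no element lies in the subgroup generated by the others.
\end{remark}

\section{Monotonicity over the poset of all transfer systems}\label{sec:monotone}

We return to an arbitrary finite group \(G\). Adding transfers shrinks the intervals \([K,H]_\cO\), and the cohomology of a single interval can grow when this happens. Closure under joins is what controls the maximum over all intervals.

\begin{theorem}\label{thm:monotone}
If \(\cO_1\le\cO_2\) are transfer systems for \(G\), then
\[
\gldim(\Mack{\cO_2}^G_k)\le\gldim(\Mack{\cO_1}^G_k).
\]
The global dimension is zero only for the complete transfer system.
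\end{theorem}
\begin{proof}
An inclusion that is dense for \(\cO_2\) is dense for \(\cO_1\). Let \(K\) be dense in \(H\) for \(\cO_2\), and put \(\cQ=[K,H]_{\cO_2}\) and \(\cP=[K,H]_{\cO_1}\). Both are ordered by inclusion, so \(\cQ\) is a full subposet of \(\cP\).

The set \(\cQ\) contains \(K\), and it is closed under joins of subgroups by Lemma \ref{lem:dense}(4). For \(L\in\cP\), the join of the members of \(\cQ\) contained in \(L\) is thus the greatest element of \(\cQ\) below \(L\). Lemma \ref{lem:retract} gives
\[
d(\cQ)\le d(\cP)\le d(\cD_{\cO_1}).
\]
Taking the maximum over \(K\) and \(H\) shows that \(d(\cD_{\cO_2})\le d(\cD_{\cO_1})\). Both assertions now follow from Theorem \ref{thm:main}.
\end{proof}

In particular, \(d(\Sub_G)\) is the sharp upper bound for the global dimension as \(\cO\) varies.

\section{The two remaining conjectures}\label{sec:conj}

Let \(\Sub_G/G\) be the poset of conjugacy classes of subgroups, ordered by subconjugacy. Conjecture 8.2 of \cite{BBHK} predicts a group for which \(d(\Sub_G/G)\) differs from the global dimension of rational coefficient systems.

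\begin{theorem}\label{thm:classes}
Let \(G=\F_8\rtimes\F_8^\times\). Then coefficient systems have global dimension \(3\), while \(d(\Sub_G/G)=2\).
\end{theorem}
\begin{proof}
The group \(\F_8^\times\cong C_7\) acts irreducibly on \(V=\F_8\cong C_2^3\). It therefore permutes transitively the seven subgroups of order \(2\), and also the seven of order \(4\). A subgroup of \(G\) not contained in \(V\) is either \(G\) or a Sylow \(7\)-subgroup. We have \(c(V)=3\), and every other subgroup has a chief series of length at most \(2\). Theorem \ref{thm:solvable} gives the first claim.

The poset \(\Sub_G/G\) consists of the two chains
\[
(e)<(C_2)<(C_2^2)<(V)<(G),\qquad(e)<(C_7)<(G),
\]
with no further relations. The open interval from \((e)\) to \((G)\) has two contractible components, and every other open interval is empty or a chain. So \(d(\Sub_G/G)=2\) by Theorem \ref{thm:IZ}.
\end{proof}

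The Frattini conjecture \cite[Conjecture 8.3]{BBHK} states that \(d(\Sub_G)\) equals
\[
f(G)=\max_{H\le G}h(\Phi H,H).
\]
To bound \(f(G)\), call a solvable group \(S\) \emph{split} if every factor in a chief series has a complement. By Proposition \ref{prop:chief}(1), this holds exactly when \(h(e,S)\ne-\infty\), so it does not depend on the series. In that case \(h(e,S)=c(S)\) is the length of the series.

For solvable \(G\), let \(s(G)\) be the maximum of \(c(S)\) over the split subquotients \(S\) of \(G\). Since \(h(\Phi H,H)=h(e,H/\Phi H)\), we have
\begin{equation}\label{eq:fs}
f(G)\le s(G).
\end{equation}

\begin{lemma}\label{lem:product}
For solvable groups \(G_1\) and \(G_2\), we have \(s(G_1\times G_2)\le s(G_1)+s(G_2)\).
\end{lemma}
\begin{proof}
Let \(S=H/B\) be a split subquotient of \(G_1\times G_2\). The normal subgroup \(T=(H\cap G_1)B/B\) is a subquotient of \(G_1\), and \(S/T\) is a subquotient of \(G_2\). Take a chief series of \(S\) through \(T\). The factors above \(T\) show that \(S/T\) is split.

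Let \(X/Y\) be a factor below \(T\), with complement \(M\). Then \((M\cap T)X=T\) and \(M\cap X=Y\). By Clifford's theorem, \(X/Y\) is a direct product of minimal normal subgroups \(X_1/Y,\dots,X_t/Y\) of \(T/Y\). Refine \(X/Y\) by the partial products of the \(X_i\). The \(j\)th new factor has the complement \((M\cap T)\prod_{i\ne j}X_i\) in \(T\). Doing this for each \(X/Y\) gives a chief series of \(T\) in which every factor has a complement. Hence \(T\) is split, and comparing lengths gives \(c(S)\le c(T)+c(S/T)\).
\end{proof}

We now construct the counterexample. Let \(V=\F_{121}\), and choose \(\beta\in\F_{121}^\times\) of order \(24\). Define \(\F_{11}\)-linear automorphisms of \(V\) by
\[
a(v)=\beta^2v,\qquad b(v)=\beta v^{11}.
\]
Then \(a\) has order \(12\), \(bab^{-1}=a^{-1}\), and \(b^2=a^6=-1\). So \(Q=\langle a,b\rangle\) is the dicyclic group of order \(24\). Its only involution is \(z=-1\), and \(Q/\langle z\rangle\cong C_2\times S_3\). Put
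\[
\Gamma=V\rtimes Q,
\]
a solvable group of order \(2904\).

\begin{theorem}\label{thm:frattini}
We have \(d(\Sub_\Gamma)=4\) and \(f(\Gamma)=3\). For every \(m\ge1\), we have \(d(\Sub_{\Gamma^m})\ge4m\) and \(f(\Gamma^m)\le3m\).
\end{theorem}
\begin{proof}
We first note that no element of \(Q\setminus\langle z\rangle\) preserves a line in \(V\). Those in \(\langle a\rangle\) multiply by scalars outside \(\F_{11}\), because \(\gcd(12,10)=2\). The others square to \(-1\), which is not a square in \(\F_{11}\). Thus every subgroup of \(Q\) not contained in \(\langle z\rangle\) acts irreducibly. Since \(Q\) also acts faithfully, \(V\) is the only minimal normal subgroup of \(\Gamma\).

Next let \(Q_0\le Q\) have order divisible by \(4\). The chief factor \(\langle z\rangle\) has no complement in \(Q_0\), since a complement would have even order and so contain \(z\). Hence \(c(Q_0)\le2\) for the subgroups of order \(8\) or \(12\). The remaining proper subgroups of \(Q\) have order at most \(6\), so they also satisfy \(c(Q_0)\le2\). As \(C_2\times S_3\) is split with three chief factors, \(c(Q)=3\). The factor \(V\) has the complement \(Q\) in \(\Gamma\). We conclude that \(c(\Gamma)=4\) and that \(\Gamma\) is not split.

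Now let \(H\) be a proper subgroup of \(\Gamma\), with image \(Q_0\) in \(Q\). We claim that \(c(H)\le3\). If \(Q_0\le\langle z\rangle\), this holds because \(|H|\) divides \(2\cdot11^2\). Otherwise \(H\cap V\) is trivial or equal to \(V\), by irreducibility. If it is trivial, then \(c(H)=c(Q_0)\le3\). If it is \(V\), then \(V\) is a minimal normal subgroup of \(H\) and \(Q_0\ne Q\), so \(c(H)\le1+c(Q_0)\le3\). Theorem \ref{thm:solvable} now gives \(d(\Sub_\Gamma)=4\).

Let \(H/B\) be a split subquotient of \(\Gamma\). If \(H\ne\Gamma\), then \(c(H/B)\le c(H)\le3\). If \(H=\Gamma\), then \(B\ne e\), so \(V\le B\) and \(c(H/B)\le c(Q)=3\). Thus \(s(\Gamma)\le3\), and \(f(\Gamma)\le3\) by \eqref{eq:fs}. Equality holds because \(V\rtimes\langle z\rangle\) is split, has three chief factors, and has trivial Frattini subgroup.

Finally, Lemma \ref{lem:product} and \eqref{eq:fs} give \(f(\Gamma^m)\le3m\). Concatenating chief series of the \(m\) factors shows that \(c(\Gamma^m)\ge4m\), and so \(d(\Sub_{\Gamma^m})\ge4m\).
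\end{proof}

The subgroup \(\langle z\rangle\) is a prefrattini subgroup of \(\Gamma\), and the global dimension is attained on the interval \([\langle z\rangle,\Gamma]\). This is an instance of a corrected form of the conjecture, which follows at once from Proposition \ref{prop:chief}(2) and Theorem \ref{thm:solvable}.

\begin{corollary}\label{cor:prefrattini}
Let \(G\) be solvable, and choose a prefrattini subgroup \(W_H\) of each \(H\le G\). Then \(d(\Sub_G)\) is the largest \(n\) such that \(\Ext^n(S_H,S_{W_H})\ne0\) for some \(H\).
\end{corollary}

\section{Examples}\label{sec:examples}

\begin{example}
For a \(p\)-group \(H\), the complemented factors in a chief series through \(\Phi H\) are those above \(\Phi H\). So \(c(H)\) is the minimal number of generators of \(H\). The global dimension of rational coefficient systems for a \(p\)-group is therefore the largest number of generators needed by any of its subgroups.
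\end{example}

\begin{example}
Let \(G=C_5\rtimes C_4\) be the Frobenius group of order \(20\). Two of its three chief factors have complements, and every proper subgroup has at most two chief factors. So rational coefficient systems have global dimension \(2\), which confirms the value suggested in \cite[Remark 8.5]{BBHK}.
\end{example}

\begin{example}
Let \(G=C_{pq}\) for distinct primes \(p,q\), and let \(\cO\) have \(e\to C_p\) as its only non-identity transfer. This system is not disk-like. The order \(\cD_\cO\) is generated by \(e\prec C_q\prec G\) and \(C_p\prec G\). The only non-empty open interval is \((e,G)_\cO=\{C_q\}\), so the global dimension is \(1\). All subgroups are inseparable, so the formula of Theorem \ref{thm:solvable} would give \(2\).
\end{example}

Our last result shows that Theorem \ref{thm:main} has no simpler form for general transfer systems, even on cyclic groups.

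\begin{theorem}\label{thm:universal}
Let \(\Lambda\) be a finite lattice, and let \(G\) be cyclic of order a product of \(|\Lambda|\) distinct primes. There is a transfer system \(\cO\) for \(G\) such that \(\gldim(\Mack{\cO}^G_k)=d(\Lambda)\) for every field \(k\) in which \(|G|\) is invertible.
\end{theorem}
\begin{proof}
Identify \(\Sub_G\) with the lattice of subsets of \(\Lambda\). The map \(\sigma(x)=\{y\mid x\not\le y\}\) is an order embedding of \(\Lambda\) that takes \(\hat0\) to \(\emptyset\) and joins to unions. For each subset \(H\) there is therefore a greatest \(x_H\in\Lambda\) with \(\sigma(x_H)\subseteq H\).

Declare \(K\to H\) when \(K\subseteq H\) and every set \(\sigma(x)\) contained in \(H\) is contained in \(K\). This is a transfer system, and \(\cl_H(K)=K\cup\sigma(x_H)\). So the subgroups in which \(K\) is dense form the poset
\[
\cP_K=\{K\cup\sigma(x)\mid x\in\Lambda\},
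\]
ordered by inclusion. It follows that \(d(\cD_\cO)=\max_Kd(\cP_K)\). Note that \(\cP_\emptyset\cong\Lambda\).

Fix \(K\), and put \(\pi(x)=K\cup\sigma(x)\). For \(H\in\cP_K\) we have \(\pi(x_H)=H\), and \(\pi(x)\subseteq H\) if and only if \(x\le x_H\). Hence \(H\mapsto x_H\) identifies \(\cP_K\) with a full subposet of \(\Lambda\), whose least element above any \(x\) is \(x_{\pi(x)}\). Lemma \ref{lem:retract} gives \(d(\cP_K)\le d(\Lambda)\). Thus \(d(\cD_\cO)=d(\Lambda)\), and Theorem \ref{thm:main} completes the proof.
\end{proof}

\begin{example}
We borrow Reisner's example \cite{Reisner}. Let \(\Lambda\) be the poset of faces of a triangulation of \(\mathbb{RP}^2\), with a least and a greatest element adjoined, and take \(|G|\) odd. The interval \((\hat0,\hat1)\) is \(\mathbb{RP}^2\). Every other open interval is a sphere of dimension at most \(1\), and circles occur. The resulting category of \(\cO\)-Mackey functors has global dimension \(3\) over \(\Q\) and \(4\) over \(\F_2\), although \(|G|\) is invertible in both fields. By Theorem \ref{thm:solvable}, this cannot happen for a disk-like transfer system on a solvable group.
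\end{example}

\end{document}
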